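\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\bbR}{\mathbb R}
\newcommand{\dH}{d_{\mathrm{Hell}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{A Short Proof of Well-Posedness for Bayesian Geometric Inverse
Problems in Subsurface Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Bayesian recovery of a layered, faulted or channelized
permeability from finitely many noisy observations of a steady Darcy flow.
Iglesias, Lin and Stuart showed that the posterior exists and that, in the
Hellinger and total variation metrics, it is a locally Lipschitz or H\"older
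function of the data, according to the prior. We derive their theorem from
two identities. Dirichlet's principle expresses each observation through
countable suprema of measurable functions, which gives existence. The
parallelogram law expresses the squared Hellinger distance between two
posteriors as an explicit smooth function of the two data vectors, and
stability then follows from Taylor's theorem. The argument uses no property
of the prior. In particular it gives Lipschitz dependence for exponential
priors, for which the original theorem gives H\"older dependence.
\end{abstract}

\section{Introduction}

The permeability of an aquifer typically jumps across layers, faults and
channel walls whose positions are unknown. In the Bayesian approach one
places a prior on this geometry, and on the permeability between the
interfaces, and conditions on measurements of the hydraulic head. For the
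result to be of use, the posterior must exist and must respond mildly to
changes in the measurements. Iglesias, Lin and Stuart established both facts
for steady Darcy flow with Gaussian observational noise
\cite[Theorems 3.2, 3.4, 3.5 and 3.7]{ILS}. On bounded sets of data they
obtain:
\begin{enumerate}
\item[(i)] Lipschitz dependence in the Hellinger and total variation metrics,
for piecewise constant permeabilities with lognormal or uniform priors and
for piecewise continuous lognormal permeabilities;
\item[(ii)] H\"older dependence, with any exponent below $1/2$ in the
Hellinger metric and below $1$ in total variation, for piecewise constant
permeabilities with exponential priors.
\end{enumerate}
Our purpose is to give one short, self-contained proof of existence, (i) and
(ii).

\subsection{Literature Review: Mathematical Setting}

The customary stability proof is that of Stuart \cite{Stuart}; see also
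\cite{DS,Hoang,Sprungk}, and \cite{Duong} for a concise recent version with a
bounded forward map. It splits the distance between two posteriors into a
change of likelihood and a change of normalization constant, bounds that
constant from below, and controls both changes by a prior moment of the
Lipschitz constant of the misfit.

The moment condition is known to be negotiable. Sullivan
\cite[Example 4.8]{Sullivan} offsets the growth of the forward map against
the decay of the Gaussian likelihood, and Sun and Lin
\cite[Appendix A]{SunLin} differentiate the square root of the likelihood in
a scattering problem. Since that square root has bounded gradient in the
data, the customary proof can be run without moments, although it must still
compare two likelihoods and then account for their normalization. Dolera and
Mainini \cite{DM} give criteria for uniform continuity in total variation,
with attention to exponential models. Latz \cite{Latz} proves continuity,
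without a rate, for Gaussian noise, any prior and any measurable forward map.
He mentions case (ii) as one in which Lipschitz dependence had not been
shown.

The ideas we use come from statistics. Under Gaussian noise the posteriors
form an exponential family indexed by the data, a fact that underlies
Tweedie's formula \cite{Efron}. Within an exponential family the Hellinger
affinity has a classical closed form, involving the partition function at the
midpoint of the two parameters; see for example \cite{NB}. Identity
\eqref{eq:identity} below is an instance of this formula. A midpoint
distribution is also used to bound a Hellinger distance, for uniformly close
log-densities, in \cite[Proposition 4.7]{Nystrom}.

\subsection{Literature Review: Subsurface Applications}

Existence of the posterior requires measurability of the forward map. The
obstacle in geometric problems is that moving an interface is not a small
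perturbation in $L^\infty$. In \cite{ILS} measurability is deduced from
continuity, which is proved by an energy estimate and a decomposition over
the overlaps of perturbed and unperturbed subdomains. The level set theory of
\cite{ILuS} likewise proceeds through almost sure continuity. Random
coefficients with jumps are studied for the forward problem in \cite{BS}.

For stability, \cite{ILS} bounds the forward map by a multiple of the
reciprocal of the smallest permeability and integrates this bound against
each prior. For lognormal fields this calls for Fernique's theorem. For
exponential priors the bound has moments only of order less than one, and a
truncation argument with Markov's inequality produces the exponents in (ii).

\subsection{Contribution of This Work}

We replace each of the two perturbation arguments by an identity. For the
forward problem we use Dirichlet's principle, polarization and the standard
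device of taking a supremum over a countable dense set. Solutions for two
different permeabilities are never compared. For the inverse problem we
compute the Hellinger distance exactly, and all that remains is to notice
that a Gaussian convolution is smooth and positive. The proof thus needs no
bound on the forward map, no estimate for a difference of likelihoods or of
normalization constants, and no distinction between priors. The identities
themselves are classical; our contribution is to reduce the theorem of
\cite{ILS} to them.

Section \ref{sec:forward} describes the forward model and states its
measurability. Section \ref{sec:bayes} proves existence and well-posedness of
the posterior. The Appendix contains the proof of measurability, followed by
two supplements on which the main argument does not depend: an explicit
Lipschitz constant, and continuity of the forward map.

\section{Forward Model}\label{sec:forward}

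We recall the setting of \cite{ILS} and isolate the property of it that we
use.

\subsection{Darcy Flow Model}

Let $D\subset\bbR^2$ be a bounded Lipschitz domain, and let $V=H^1_0(D)$ with
norm $\|v\|_V=\|\nabla v\|_{L^2}$. Write $X$ for the set of functions in
$L^\infty(D)$ with positive essential infimum. Given a permeability
$\kappa\in X$ and a fixed source $f\in V^*$, the head $p\in V$ is the weak
solution of
\[
-\nabla\cdot(\kappa\nabla p)=f\ \text{ in }D,\qquad p=0\ \text{ on }\partial D.
\]
The form $B(v,w)=\int_D\kappa\nabla v\cdot\nabla w\,dx$ is an inner product
on $V$ whose norm is equivalent to $\|\cdot\|_V$. By the Riesz representation
theorem, each $g\in V^*$ therefore determines a unique $p_g\in V$, linear in
$g$, with
\begin{equation}\label{eq:weak}
B(p_g,v)=g(v)\qquad\text{for all }v\in V.
\end{equation}
The head is $p=p_f$.

\subsection{Permeability Model}

The unknown $u=(u_g,u_\kappa)\in U=U_g\times U_\kappa$ determines the
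permeability
\[
\kappa(x;u)=\sum_{i=1}^n\kappa_i(x)\chi_{D_i}(x).
\]
In the piecewise constant case
$u_\kappa=(\kappa_1,\dots,\kappa_n)\in(0,\infty)^n$. In the piecewise
continuous case
$u_\kappa=(\log\kappa_1,\dots,\log\kappa_n)\in C(\overline D;\bbR^n)$. The
subdomains $D_i$ of $D=(0,1)^2$ depend on $u_g$ in one of two ways.
\begin{itemize}
\item \textbf{Layer model with fault.} Here $u_g=(a,b,c)$. The thicknesses
$a,b\in[0,1]^{n-1}$ at the two sides each have sum at most one, and
$c\in[-c^\star,c^\star]$ is the slip. Put $\gamma_0=-\infty$,
$\gamma_n=+\infty$ and
\[
\gamma_i(x_1)=\sum_{j\le i}\bigl(x_1a_j+(1-x_1)b_j\bigr)
-c\,\chi_{\{x_1<1/2\}},\qquad 0<i<n.
\]
Then $D_i=\{x\in D:x_1\ne\frac12,\ \gamma_{i-1}(x_1)<x_2<\gamma_i(x_1)\}$.
\item \textbf{Channelized model.} Here $n=2$, and $u_g=(d_1,\dots,d_5)$
ranges over a box on which $\tan d_3$ is defined and $d_5\ge0$. Put
$\gamma(x_1)=d_1\sin(d_2x_1)+x_1\tan d_3+d_4$. The channel $D_1$ is the part
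of $D$ where $0<x_2-\gamma(x_1)<d_5$, and $D_2$ is the part where
$x_2-\gamma(x_1)\notin[0,d_5]$.
\end{itemize}
In all four cases $U$ is a separable metric space, which we equip with its
Borel $\sigma$-algebra, and the following holds.

\begin{hypothesis}\label{hyp}
The function $(u,x)\mapsto\kappa(x;u)$ is jointly measurable on $U\times D$,
and $\kappa(\cdot\,;u)\in X$ for every $u\in U$.
\end{hypothesis}

Indeed, $\kappa_i(x)$ is continuous in $(u,x)$, and the condition $x\in D_i$
is given by inequalities between Borel functions of $(u,x)$. For fixed $u$,
the $D_i$ partition $D$ up to a null set, and each $\kappa_i$ is continuous
and positive on $\overline D$. Our three theorems hold for any measurable
space $U$ and any permeability model satisfying Hypothesis \ref{hyp}.

\subsection{Observation Model}

Fix $l_1,\dots,l_J\in V^*$ and let $Y=\bbR^J$. The data are
\[
y=\cG(u)+\eta,\qquad \cG(u)=\bigl(l_1(p),\dots,l_J(p)\bigr),
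\]
where $p$ is the head for the permeability $\kappa(\cdot\,;u)$ and $\eta$ is
noise.

\begin{theorem}[\textbf{Measurability}]\label{t:meas}
Under Hypothesis \ref{hyp}, the map $\cG:U\to Y$ is measurable.
\end{theorem}

The proof is the first item of the Appendix.

\section{Bayesian Inverse Problems}\label{sec:bayes}

\subsection{Prior Modeling}

Let $u$ have law $\mu_0$, an arbitrary probability measure on $U$. This
covers the priors of \cite{ILS}, in which $u_g$ is uniform and the
$\kappa_i$ are independent lognormal, uniform or exponential constants, or
exponentials of continuous Gaussian fields.

\subsection{Likelihood}

The noise $\eta\sim N(0,\Gamma)$ is independent of $u$, and $\Gamma$ is
positive definite. Write $\langle z,w\rangle_\Gamma=z\cdot\Gamma^{-1}w$, with
associated norm $|\cdot|_\Gamma$. The misfit and the normalization constant
are
\[
\Phi(u;y)=\tfrac12|y-\cG(u)|_\Gamma^2,\qquad
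Z(y)=\int_Ue^{-\Phi(u;y)}\,\mu_0(du).
\]
By Theorem \ref{t:meas}, $\Phi$ is jointly measurable on $U\times Y$.

\subsection{Posterior Distribution}

We include the usual verification of Bayes' formula.

\begin{theorem}[\textbf{Existence}]\label{t:exist}
Assume Hypothesis \ref{hyp} and let $\mu_0$ be any prior. Then $0<Z(y)\le1$
for every $y\in Y$, and the probability measures $\mu^y\ll\mu_0$ defined by
\[
\frac{d\mu^y}{d\mu_0}(u)=\rho_y(u):=\frac{e^{-\Phi(u;y)}}{Z(y)}
\]
form a conditional distribution of $u$ given $y$.
\end{theorem}

\begin{proof}
The bounds on $Z$ hold because $0<e^{-\Phi}\le1$ everywhere. Given $u$, the
data have Lebesgue density $c_\Gamma e^{-\Phi(u;\cdot)}$, where
$c_\Gamma=\det(2\pi\Gamma)^{-1/2}$. For measurable $S\subset U$ and
$T\subset Y$, Tonelli's theorem shows that $y\mapsto\mu^y(S)$ is measurable
and that
\[
\mathbb P(u\in S,\ y\in T)
=\int_T\int_Sc_\Gamma e^{-\Phi(u;y)}\,\mu_0(du)\,dy
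=\int_T\mu^y(S)\,c_\Gamma Z(y)\,dy .
\]
Taking $S=U$ identifies $c_\Gamma Z(y)\,dy$ as the law of $y$. The display is
then the defining property of a conditional distribution.
\end{proof}

\subsection{Well-Posedness}

With the normalization of \cite{ILS}, the two metrics are given by
\begin{align*}
\dTV(\mu^y,\mu^{y'})&=\frac12\int_U|\rho_y-\rho_{y'}|\,d\mu_0,\\
\dH(\mu^y,\mu^{y'})^2&=\frac12\int_U
\bigl(\sqrt{\rho_y}-\sqrt{\rho_{y'}}\bigr)^2d\mu_0
=1-\int_U\sqrt{\rho_y\rho_{y'}}\,d\mu_0 .
\end{align*}
Factoring $\rho_y-\rho_{y'}$ as a difference of squares and applying the
Cauchy--Schwarz inequality gives $\dTV\le\sqrt2\,\dH$.

\begin{theorem}[\textbf{Well-Posedness}]\label{t:main}
Assume Hypothesis \ref{hyp} and let $\mu_0$ be any prior. For each $r>0$
there is a constant $C(r)$ such that, whenever
$|y|_\Gamma,|y'|_\Gamma\le r$,
\[
\tfrac1{\sqrt2}\,\dTV(\mu^y,\mu^{y'})\le\dH(\mu^y,\mu^{y'})
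\le C(r)\,|y-y'|_\Gamma .
\]
\end{theorem}

\begin{remark}
Statement (i) of the Introduction is a special case. Statement (ii) follows
too, since $|y-y'|_\Gamma\le(2r)^{1-\theta}|y-y'|_\Gamma^\theta$ for every
$\theta\in(0,1)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the parallelogram law,
\[
\tfrac12\Phi(u;y)+\tfrac12\Phi(u;y')
=\Phi\bigl(u;\tfrac{y+y'}2\bigr)+\tfrac18|y-y'|_\Gamma^2 .
\]
Substituting this into $\int_U\sqrt{\rho_y\rho_{y'}}\,d\mu_0$ gives
\begin{equation}\label{eq:identity}
H(y,y'):=\dH(\mu^y,\mu^{y'})^2
=1-e^{-|y-y'|_\Gamma^2/8}\,
\frac{Z\bigl(\frac{y+y'}2\bigr)}{\sqrt{Z(y)Z(y')}}\,.
\end{equation}
Now $Z(y)=\int_U\varphi(y-\cG(u))\,\mu_0(du)$ with
$\varphi(z)=e^{-|z|_\Gamma^2/2}$. Each derivative of $\varphi$ is bounded on
$Y$, so we may differentiate under the integral sign any number of times.
Thus $Z$ is smooth as well as positive, and $H$ is smooth on $Y\times Y$.

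The nonnegative function $H(y,\cdot)$ vanishes at $y$, and hence so does its
gradient. Taylor's theorem on the segment from $y$ to $y'$ gives
$H(y,y')\le\frac12M|y-y'|_\Gamma^2$, where $M$ bounds the Hessian of $H$ in
its second argument, with respect to $|\cdot|_\Gamma$, on the compact convex
set $\{|y|_\Gamma,|y'|_\Gamma\le r\}$. Take $C(r)=\sqrt{M/2}$.
\end{proof}

This establishes the theorem of \cite{ILS}. If a value for $C(r)$ is wanted,
identity \eqref{eq:identity} supplies one that grows only linearly in $r$.
The following bound is a finite-difference relative of an inequality of Jiang
and Zhang \cite{JZ}, who control the derivatives of a Gaussian mixture
density, relative to the density itself, by its logarithm.

\begin{proposition}[\textbf{Explicit Constant}]\label{p:const}
In the setting of Theorem \ref{t:main}, let $m=(y+y')/2$. If
$|y-y'|_\Gamma\le2$, then
\begin{equation}\label{eq:sharp}
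\dH(\mu^y,\mu^{y'})\le\tfrac12\sqrt{-\log Z(m)}\;|y-y'|_\Gamma ,
\end{equation}
and no factor smaller than $\frac12$ works for all priors. If $R$ is so large
that $\mu_0(|\cG|_\Gamma\le R)\ge\frac12$, then Theorem \ref{t:main} holds
with $C(r)=\frac12(1+r+R)$.
\end{proposition}

The proof is in the Appendix.

\section{Conclusion}

Existence and stability of the posterior in the geometric Darcy problem rest
on two features of the model: the permeability is jointly measurable in
parameter and position, and the noise is Gaussian and finite dimensional. The
shape of the interfaces and the tails of the prior play no part. In
particular, the H\"older exponents found in \cite{ILS} for exponential priors
reflect the method of proof, and the dependence is in fact locally Lipschitz.
Our argument does use the symmetry of the elliptic operator and the quadratic
form of the misfit. Nonsymmetric flow models or non-Gaussian noise would need
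a substitute for the corresponding identity.

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{t:meas}]
Write $B_u$ for the form $B$ with permeability $\kappa(\cdot\,;u)$. For
$g\in V^*$ let $E_g(u)=B_u(p_g,p_g)$ be the energy of the corresponding
solution of \eqref{eq:weak}. Completing the square gives
$2g(v)-B_u(v,v)=E_g(u)-B_u(v-p_g,v-p_g)$. Hence, for a fixed countable dense
subset $V_0$ of $V$,
\[
E_g(u)=\sup_{v\in V_0}\Bigl(2g(v)-\int_D\kappa(x;u)|\nabla v(x)|^2\,dx\Bigr).
\]
Each term of the supremum is measurable in $u$, by Hypothesis \ref{hyp} and
Tonelli's theorem, so $E_g$ is measurable. By \eqref{eq:weak} and
polarization, the $j$th component of $\cG(u)$ is
\[
l_j(p_f)=B_u(p_{l_j},p_f)=\tfrac14\bigl(E_{f+l_j}(u)-E_{f-l_j}(u)\bigr).
\qedhere
\]
\end{proof}

Nothing below is used in the proofs of Theorems \ref{t:meas}, \ref{t:exist}
and \ref{t:main}.

\begin{proof}[Proof of Proposition \ref{p:const}]
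Write $y=m+h$ and $y'=m-h$. Put $t=|h|_\Gamma^2\le1$ and
$\xi(u)=\langle h,\cG(u)-m\rangle_\Gamma$. Then
$\Phi(u;m\pm h)=\Phi(u;m)\mp\xi(u)+t/2$ and
$\cosh\xi\le e^{\xi^2/2}\le e^{t\Phi(\cdot\,;m)}$. The arithmetic--geometric
mean inequality, this bound and Jensen's inequality give in turn
\[
e^{t/2}\sqrt{Z(y)Z(y')}
\le\int_Ue^{-\Phi(\cdot\,;m)}\cosh\xi\,d\mu_0
\le\int_Ue^{-(1-t)\Phi(\cdot\,;m)}\,d\mu_0
\le Z(m)^{1-t}.
\]
By \eqref{eq:identity}, $H(y,y')\le1-Z(m)^t\le-t\log Z(m)$, which is
\eqref{eq:sharp}.

For optimality take $J=1$, $\Gamma=1$, and a prior under which $\cG$ takes
two distinct values $m\pm s$ with equal probability. Then
$-\log Z(m)=s^2/2$ and $H(m+h,m-h)=1-1/\cosh(sh)$. The ratio of the two sides
of \eqref{eq:sharp} therefore tends to one as $h\to0$.

Finally, if $|y|_\Gamma,|y'|_\Gamma\le r$ then
$Z(m)\ge\frac12e^{-(r+R)^2/2}$, so $-\log Z(m)\le(1+r+R)^2$. The stated value
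of $C(r)$ follows from \eqref{eq:sharp} when $|y-y'|_\Gamma\le2$, and from
$\dH\le1$ otherwise.
\end{proof}

\begin{remark}
For the four models of Section \ref{sec:forward}, $\cG$ is even continuous
\cite[Theorem 2.2]{ILS}. We record a condensed form of the original argument.
Let $u_k\to u$, with permeabilities $\kappa^k,\kappa$ and heads $p^k,p$. The
subdomains are defined by strict inequalities that are continuous in $u_g$
for fixed $x$, so $\kappa^k\to\kappa$ almost everywhere. There is also a
$\delta>0$ with $\delta\le\kappa^k\le\delta^{-1}$ almost everywhere for all
$k$. With $e=p^k-p$, equation \eqref{eq:weak} gives
\[
\delta\|e\|_V^2\le B_{u_k}(e,e)
=\int_D(\kappa-\kappa^k)\nabla p\cdot\nabla e\,dx .
\]
Hence $\delta\|e\|_V\le\|(\kappa-\kappa^k)\nabla p\|_{L^2}$, which tends to
zero by dominated convergence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Nystrom}
Anchored Nystr\"om Gaussian process surrogates in the noiseless regime.
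Preprint, arXiv:2612.32639, 2026.

\bibitem{BS}
A.~Barth and A.~Stein.
A study of elliptic partial differential equations with jump diffusion
coefficients.
\emph{SIAM/ASA J. Uncertain. Quantif.}, 6:1707--1743, 2018.

\bibitem{DS}
M.~Dashti and A.~M. Stuart.
The Bayesian approach to inverse problems.
In \emph{Handbook of Uncertainty Quantification}, pages 311--428. Springer,
2017.

\bibitem{DM}
E.~Dolera and E.~Mainini.
On uniform continuity of posterior distributions.
\emph{Statist. Probab. Lett.}, 157:108627, 2020.

\bibitem{Duong}
D.-L. Duong.
Bayesian inverse problems and epidemic-threshold uncertainty for a
heterogeneous SIS reaction--diffusion model.
Preprint, arXiv:2611.14468, 2026.

\bibitem{Efron}
B.~Efron.
Tweedie's formula and selection bias.
\emph{J. Amer. Statist. Assoc.}, 106:1602--1614, 2011.

\bibitem{Hoang}
V.~H. Hoang.
Bayesian inverse problems for Burgers and Hamilton--Jacobi equations with
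white-noise forcing.
arXiv:1104.2729, 2011.

\bibitem{ILS}
M.~A. Iglesias, K.~Lin, and A.~M. Stuart.
Well-posed Bayesian geometric inverse problems arising in subsurface flow.
\emph{Inverse Problems}, 30:114001, 2014. arXiv:1401.5571.

\bibitem{ILuS}
M.~A. Iglesias, Y.~Lu, and A.~M. Stuart.
A Bayesian level set method for geometric inverse problems.
\emph{Interfaces Free Bound.}, 18:181--217, 2016.

\bibitem{JZ}
W.~Jiang and C.-H. Zhang.
General maximum likelihood empirical Bayes estimation of normal means.
\emph{Ann. Statist.}, 37:1647--1684, 2009.

\bibitem{Latz}
J.~Latz.
On the well-posedness of Bayesian inverse problems.
\emph{SIAM/ASA J. Uncertain. Quantif.}, 8:451--482, 2020.

\bibitem{NB}
F.~Nielsen and S.~Boltz.
The Burbea--Rao and Bhattacharyya centroids.
\emph{IEEE Trans. Inform. Theory}, 57:5455--5466, 2011.

\bibitem{Sprungk}
B.~Sprungk.
On the local Lipschitz stability of Bayesian inverse problems.
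\emph{Inverse Problems}, 36:055015, 2020.

\bibitem{Stuart}
A.~M. Stuart.
Inverse problems: a Bayesian perspective.
\emph{Acta Numerica}, 19:451--559, 2010.

\bibitem{Sullivan}
T.~J. Sullivan.
Well-posed Bayesian inverse problems and heavy-tailed stable quasi-Banach
space priors.
\emph{Inverse Probl. Imaging}, 11:857--874, 2017. arXiv:1605.05898.

\bibitem{SunLin}
Z.~Sun and Y.~Lin.
Bayesian recovery of obstacle geometry and source intensity from passive
correlation data.
Preprint, arXiv:2612.19603, 2026.

\end{thebibliography}
\end{document}
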